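\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title[Short proofs of tree recovery]
{Short proofs that trees can be recovered from the lengths of
randomly spanned subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
List the $n$ leaves of an edge-weighted tree in uniformly random order,
and record the length $W_j$ of the subtree spanned by the first $j$ of
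them. Evans and Lanoue proved that the law of $(W_2,\ldots,W_n)$
identifies the tree within each of several families: trees with lengths
in general position, ultrametric trees, caterpillars, and $(k+1)$-valent
and rooted $k$-ary trees. In the last two families it even identifies the
distribution of a random tree. We give short elementary proofs of all
these results. The main new observation is that, in the last two
families, every order of the leaves that minimizes $W_2+\cdots+W_n$ is
depth-first, so that its length sequence spells out the tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

How much can be learned about a tree if its leaves are revealed one at a
time and only the length needed to connect them is recorded?

An \emph{edge-weighted tree} is a finite tree $\TT$ with $n\ge2$ leaves
whose edges have positive lengths. Isomorphisms are required to preserve
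lengths. The tree is \emph{simple} if no vertex has degree two, and
\emph{combinatorial} if every edge has length one. Write $r(x,y)$ for the
distance between $x$ and $y$.

A \emph{listing} is an ordering $x=(x_1,\ldots,x_n)$ of the leaves. Let
$\TT_j$ be the subtree spanned by $x_1,\ldots,x_j$ and let $w_j$ be its
total length, so that $w_1=0$. The \emph{length sequence} of $x$ is
$(w_2,\ldots,w_n)$. A uniformly random listing gives the \emph{random
length sequence} $\cW_\TT=(W_2,\ldots,W_n)$, whose set of possible values
is denoted by $\cJ_\TT$. Evans and Lanoue \cite{EL} asked the following.

\begin{question}\label{q:main}
If two simple trees, or two combinatorial trees, have random length
sequences with the same law, must they be isomorphic?
\end{question}

They showed that the answer is yes for the families listed in
Section~\ref{sec:overview}. Lin \cite{Lin1} treated further families,
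including trees with distinct pendant lengths and trees with at most six
leaves. Lin also showed that the distribution of a random tree is
identifiable in the ultrametric case, but not in general. A revision
\cite{Lin2} of that preprint announces a positive answer to
Question~\ref{q:main} for all trees, using only three-dimensional
marginals. According to its abstract, which is the only part of the
revision we have seen, the proof finds the most balanced splits of the
leaves by inclusion--exclusion and rebuilds the tree from them.

Our purpose is to show that the theorems of \cite{EL} need much less.
The three principal families that are not caterpillars can be recovered
by inspecting $\cJ_\TT$, without computing a probability, inverting a sum
or locating a central split. Caterpillars require one quadratic equation.
We neither use nor reprove the general result of \cite{Lin2}. That result
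concerns a fixed tree, so it does not contain Theorem~\ref{t:random}
below.

The only earlier result we use is classical \cite{Zar,Bun}.

\begin{fact}\label{f:dist}
A simple edge-weighted tree is determined up to isomorphism by its matrix
of leaf-to-leaf distances.
\end{fact}

Indeed, to pass from $\TT_{j-1}$ to $\TT_j$, choose $i<j$ to maximize
$h=\frac12(r(x_1,x_i)+r(x_1,x_j)-r(x_i,x_j))$. Then attach a segment of
length $r(x_1,x_j)-h$ to the path from $x_1$ to $x_i$, at distance $h$
from $x_1$.

\subsection{Overview of the main results}\label{sec:overview}

Data \emph{determine} a tree within a class if any two trees of the class
with the same data are isomorphic. The six theorems below comprise
Theorems 1.3--1.6 and 1.10--1.12 and Remark 1.7 of \cite{EL}. All
references to \cite{EL} are to its 2015 arXiv version.

A \emph{star} is a simple tree with exactly one interior vertex.

\begin{theorem}\label{t:small}
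The law of $\cW_\TT$ determines $\TT$ among stars, and among simple trees
with at most four leaves.
\end{theorem}

A tree is in \emph{general position} if different sets of edges always
have different total lengths.

\begin{theorem}\label{t:generic}
The set $\cJ_\TT$, and hence the law of $\cW_\TT$, determines $\TT$ among
simple trees in general position.
\end{theorem}

A tree is \emph{ultrametric} if $r(x,z)\le\max(r(x,y),r(y,z))$ for all
leaves $x,y,z$.

\begin{theorem}\label{t:ultra}
The lexicographically least element of $\cJ_\TT$, and hence the law of
$\cW_\TT$, determines $\TT$ among simple ultrametric trees.
\end{theorem}

A \emph{caterpillar} is a combinatorial tree, not necessarily simple,
whose interior vertices form a nonempty path.

\begin{theorem}\label{t:cat}
For a combinatorial tree $\TT$, the law of $\cW_\TT$ determines whether
$\TT$ is a caterpillar and, if it is, determines $\TT$.
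\end{theorem}

Fix $k\ge2$. A combinatorial tree is \emph{$(k+1)$-valent} if every
interior vertex has degree $k+1$. It is \emph{rooted $k$-ary} if this
holds with the exception of one vertex, the root, which has degree $k$.
Call an element of $\cJ_\TT$ \emph{cheapest} if it minimizes
$w_2+\cdots+w_n$ over $\cJ_\TT$.

\begin{theorem}\label{t:regular}
Two $(k+1)$-valent trees, or two rooted $k$-ary trees, are isomorphic if
some sequence is cheapest for both. In particular, the law of $\cW_\TT$
determines $\TT$ within either class.
\end{theorem}

\begin{theorem}\label{t:random}
Fix $n\ge2$ and one of the two classes in Theorem~\ref{t:regular}. Draw a
random tree with $n$ leaves from the class, and then list its leaves
uniformly at random. The law of the resulting length sequence determines
the distribution of the isomorphism type of the tree.
\end{theorem}

The largest saving is in the last two theorems. The argument in \cite{EL}
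uses two recursively defined classes of sequences, each with its own
recursively defined total order, and is written out only for $k=2$. Here
one rearrangement inequality, Lemma~\ref{l:sort}, handles both classes
and every $k$. The idea of minimizing a sum was suggested by scheduling
under precedence constraints \cite{Horn,Sid}, although no result from
that subject is needed.

Several starting points are taken from \cite{EL}: reading the last
increment, the lexicographic minimum for ultrametric trees, the
statistics used for caterpillars, and the triangularity argument for
random trees. What follows them is shorter. One identity replaces the
case analysis for four leaves, general position needs no quartets, and a
formula for distances replaces the planar embeddings of ultrametric
trees. For caterpillars, a quadratic equation replaces the factorization
theorem of Rosenblatt and Seymour \cite{RS}.

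Sections~\ref{sec:small}--\ref{sec:regular} contain the proofs and can be
read independently. Section~\ref{sec:open} raises two questions.

\section{Stars and small trees: Proof of Theorem~\ref{t:small}}
\label{sec:small}

\begin{proof}
A simple tree with two leaves is an edge of length $W_2$. For a simple
tree with $n\ge3$, the increment $W_n-W_{n-1}$ is the length of the
pendant edge at the last leaf, so its law gives the multiset of pendant
lengths. This settles stars, and with them the case $n=3$.

Let $n=4$, with pendant lengths $a,b,c,d$, and put $e=W_4-a-b-c-d$. If
$e=0$, then $\TT$ is a star. Otherwise an interior edge of length $e$
splits the pendant edges into two pairs, say $ab|cd$. For $z>1$,
\[
6\,\bE[z^{W_2}]=z^e\sigma(z)+(1-z^e)(z^{a+b}+z^{c+d}),
\]
where $\sigma(z)$ is the known sum of $z^{p+q}$ over the lengths $p,q$ of
all six pairs of pendant edges. Hence $\{a+b,c+d\}$ is known. If another
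pairing, say $ac|bd$, has the same two sums, then $b=c$ or $a=d$, and it
gives an isomorphic tree.
\end{proof}

\section{General position: Proof of Theorem~\ref{t:generic}}

\begin{proof}
We may assume $n\ge3$. Different sets of at least two leaves span
different sets of edges, and so have different lengths. Name each leaf
$v$ by the length $\lambda(v)$ spanned by all the other leaves. These $n$
distinct names are the possible values of $W_{n-1}$.

Each possible value $s$ of $W_2$ is the distance between exactly one pair
of leaves $\{x,y\}$. Moreover, $(s,\lambda(v))$ is a possible value of
$(W_2,W_{n-1})$ if and only if $v\notin\{x,y\}$. Thus the two names that
never occur together with $s$ are those of the leaves at distance $s$.
This gives the distance matrix, and Fact~\ref{f:dist} applies.
\end{proof}

\section{The ultrametric case: Proof of Theorem~\ref{t:ultra}}

We show that a lexicographically least sequence comes from the order of
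Prim's algorithm \cite{Prim}. Formula \eqref{e:max} below is then a form
of the familiar link between that algorithm and single-linkage clustering
\cite{GR}.

\begin{proof}
Let $\rho$ be the midpoint of a longest path, with ends $a$ and $b$.
Every leaf $y$ satisfies $\max(r(y,a),r(y,b))=r(a,b)$, so all leaves are
equally far from $\rho$. Measure height upward from the leaves. The paths
from two leaves $y,z$ to $\rho$ then merge at height $r(y,z)/2$.

A set $A$ of leaves of diameter $D$ spans the union of its upward paths,
stopped at height $D/2$. If a new leaf is at distance $t$ from the nearest
member of $A$, its upward path first meets one of theirs at height $t/2$.
Adding it therefore increases the spanned length by
\begin{equation}\label{e:inc}
\tfrac12t+\tfrac12\max(t-D,0),
\end{equation}
which is strictly increasing in $t$.

Let $x$ be a listing with the lexicographically least length sequence,
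and put $t_j=\min_{i<j}r(x_i,x_j)$. By \eqref{e:inc} and minimality,
$t_j$ is the least distance between $\{x_1,\ldots,x_{j-1}\}$ and
$\{x_j,\ldots,x_n\}$. This proves the inequality $\ge$ in
\begin{equation}\label{e:max}
r(x_i,x_j)=\max(t_{i+1},\ldots,t_j),\qquad i<j.
\end{equation}
For the inequality $\le$, use induction on $j$. Choose $h<j$ with
$r(x_h,x_j)=t_j$. The inequality already proved gives
$t_{h+1},\ldots,t_{j-1}\le t_j$, so $r(x_h,x_{j-1})\le t_j$ by induction.
Ultrametricity now gives first $r(x_{j-1},x_j)\le t_j$ and then
$r(x_i,x_j)\le\max(r(x_i,x_{j-1}),t_j)$, which completes the induction.

Consequently $w_j-w_{j-1}$ equals \eqref{e:inc} with $t=t_j$ and
$D=\max(0,t_2,\ldots,t_{j-1})$. These equations determine
$t_2,\ldots,t_n$ in turn. Now apply \eqref{e:max} and Fact~\ref{f:dist}.
\end{proof}

\section{Caterpillars: Proof of Theorem~\ref{t:cat}}

\begin{proof}
If $n=2$, then $\TT$ is a path with $W_2$ edges, so assume $n\ge3$. Let
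$\ell+2$ be the largest possible value of $W_2$. A longest path and the
$n-2$ pendant edges off it account for $\ell+n$ edges. The tree is a
caterpillar exactly when it has no other edges, that is, when
$W_n=\ell+n$.

Suppose this holds. If $\ell=0$, then $\TT$ is the combinatorial star
with $n$ leaves, so assume $\ell\ge1$. Number the interior vertices
$0,\ldots,\ell$ along their path, let $n_i$ count the leaves adjacent to
vertex $i$, and put
\[
g(z)=\sum_{i=0}^{\ell}n_iz^i,\qquad
g^*(z)=\sum_{i=0}^{\ell}n_{\ell-i}z^i.
\]
We must recover the unordered pair $\{g,g^*\}$. We do so by finding its
product and its sum.

For $1\le d\le\ell$, the coefficients of $z^{\ell-d}$ and $z^{\ell+d}$ in
$gg^*$ both equal $\sum_in_in_{i+d}=\binom n2\bP\{W_2=d+2\}$. The middle
coefficient follows from $g(1)g^*(1)=n^2$. So $gg^*$ is known, and with
it $n_0n_\ell>0$.

For $0<d<\ell$, the event $\{W_2=d+2,\ W_3=\ell+3\}$ occurs exactly when
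the third leaf is attached at one end of the path, and the first two are
attached at the other end and at distance $d$ from that other end. Hence
\[
n(n-1)(n-2)\,\bP\{W_2=d+2,\ W_3=\ell+3\}=2n_0n_\ell\,(n_d+n_{\ell-d}).
\]
This gives all coefficients of $g+g^*$ except the first and last. Those
two are equal, and follow from $g(1)+g^*(1)=2n$.

If $h$ is the polynomial of another caterpillar with the same law, then
\[
(h-g)(h-g^*)=h^2-(h+h^*)h+hh^*=0,
\]
so $h=g$ or $h=g^*$.
\end{proof}

\section{$(k+1)$-valent and $k$-ary trees: Proofs of
Theorems~\ref{t:regular} and~\ref{t:random}}\label{sec:regular}

\subsection{Depth-first listings}

Let $\TT$ be $(k+1)$-valent and let $x$ be a listing. An \emph{exit} of
$\TT_j$ is an edge of $\TT$ with exactly one endpoint in $\TT_j$. The
single vertex $\TT_1$ has one exit. Adding a leaf by a path of $m$ edges
uses up one exit and creates $(k-1)(m-1)$ new ones. The number of exits
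of $\TT_j$ is therefore
\begin{equation}\label{e:exits}
c_j=1+(k-1)w_j-k(j-1).
\end{equation}
So minimizing $w_2+\cdots+w_n$ is the same as minimizing
$c_2+\cdots+c_n$.

Hang $\TT$ from the first leaf $x_1$. For a vertex $v\ne x_1$, let
$\LL_v$ be the set of leaves at or below $v$.

\begin{defn}
The listing $x$ is \emph{depth-first} if each set $\LL_v$ occupies
consecutive positions in it.
\end{defn}

The first lemma is a version of the usual depth-first coding of trees.

\begin{lemma}\label{l:decode}
If two $(k+1)$-valent trees have depth-first listings $x$ and $x'$ with
the same length sequence, then some isomorphism between them takes $x_j$
to $x_j'$ for every $j$.
\end{lemma}

\begin{proof}
The tree $\TT_2$ is a path with $w_2$ edges. For $2\le j<n$, we get
$\TT_{j+1}$ by attaching a path with $w_{j+1}-w_j$ edges at $p$, the
lowest ancestor of $x_{j+1}$ in $\TT_j$. It suffices to locate $p$ using
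only $\TT_j$ and its numbered leaves.

The set $\LL_p$ contains $x_{j+1}$ and an earlier leaf, so it contains
$x_j$. There is no exit at a vertex $u$ strictly between $x_j$ and $p$.
Otherwise $\LL_u$ would contain $x_j$ and a later leaf, and hence
$x_{j+1}$, contrary to the choice of $p$. Thus $p$ is the first vertex
after $x_j$, on the path from $x_j$ to $x_1$, whose degree in $\TT_j$ is
at most $k$.
\end{proof}

\begin{lemma}\label{l:sort}
If a listing $x$ of a $(k+1)$-valent tree is not depth-first, then some
listing with the same first and last leaves has a strictly smaller value
of $w_2+\cdots+w_n$.
\end{lemma}

\begin{proof}
Let $\tau(v)=\max\{i:x_i\in\LL_v\}$ be the time at which $x$ finishes the
leaves below $v$. Traverse $\TT$ depth-first from $x_1$, visiting the
children of each vertex in increasing order of $\tau$. This gives a
depth-first listing $x^*$ that begins with $x_1$ and ends with $x_n$.

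Fix a leaf $y=x_j$ with $j\ge2$. Let $c(y)$ and $c^*(y)$ be the numbers
of exits just after $y$ has been added in $x$ and in $x^*$, respectively.
Let $N$ be the set of vertices adjacent to the path from $x_1$ to $y$ but
not on it. Each $v\in N$ has a sibling $v'$ on that path. We claim that
\begin{equation}\label{e:sort}
c^*(y)=\#\{v\in N:\tau(v)>\tau(v')\}
\le\#\{v\in N:\tau(v)>j\}\le c(y).
\end{equation}
In $x^*$, the set $\LL_v$ comes entirely after $y$ if $\tau(v)>\tau(v')$,
and entirely before $y$ otherwise. The branch through $v$ contributes one
exit in the first case and none in the second, which gives the equality.
The first inequality holds because $y\in\LL_{v'}$, so that
$\tau(v')\ge j$. For the second, if $\tau(v)>j$, then the path from the
parent of $v$ to $x_{\tau(v)}$ starts in $\TT_j$ and ends outside it, so
it contains an exit. Different $v$ give edge-disjoint paths.

Since $x\ne x^*$, there are $i>j\ge2$ such that $x_i$ precedes $x_j$ in
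$x^*$. Take $y=x_j$, and take $v\in N$ with $x_i\in\LL_v$. Then
$j<\tau(v)<\tau(v')$, so the first inequality in \eqref{e:sort} is strict
for this $y$. Summing over all $y\ne x_1$ gives $\sum c^*(y)<\sum c(y)$,
and \eqref{e:exits} finishes the proof.
\end{proof}

\subsection{Fixed trees and random trees}

\begin{proof}[Proof of Theorem~\ref{t:regular}]
For a $(k+1)$-valent tree, a cheapest sequence comes from a depth-first
listing by Lemma~\ref{l:sort}. It therefore determines the tree by
Lemma~\ref{l:decode}.

For a rooted $k$-ary tree $\TT$, join a new leaf $o$ to the root to form
a $(k+1)$-valent tree $\widehat\TT$. Listings of $\TT$ correspond to
listings of $\widehat\TT$ that end with $o$, and the length sequence just
acquires the constant last term $w_n+1$. Lemma~\ref{l:sort} preserves the
last leaf, so a cheapest sequence of $\TT$ comes from a depth-first
listing of $\widehat\TT$. By Lemma~\ref{l:decode} it determines
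$\widehat\TT$ together with $o$, and hence $\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
The class has finitely many isomorphism types with $n$ leaves. Let
$p\ne q$ be two distributions on them. Among all pairs $(\TT,s)$ with
$p(\TT)\ne q(\TT)$ and $s\in\cJ_\TT$, choose one for which the sum of the
entries of $s$ is least. If $p(\TT')\ne q(\TT')$ and $s\in\cJ_{\TT'}$,
then $s$ is cheapest for both $\TT$ and $\TT'$, so $\TT'\cong\TT$ by
Theorem~\ref{t:regular}. The probabilities of observing $s$ under $p$ and
under $q$ therefore differ by
$(p(\TT)-q(\TT))\,\bP\{\cW_\TT=s\}\ne0$.
\end{proof}

\begin{ex}
There are two $3$-valent trees with six leaves. The caterpillar has
cheapest sequence $(2,4,6,8,9)$. The tree with three pairs of sibling
leaves has cheapest sequence $(2,5,6,8,9)$. The latter sequence also
occurs for the caterpillar, but only from listings that are not
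depth-first.
\end{ex}

\section{Open problems}\label{sec:open}

The proofs of Theorems~\ref{t:generic}, \ref{t:ultra} and~\ref{t:regular}
use only which length sequences are possible. We do not know how far this
extends.

\begin{question}
Does the set $\cJ_\TT$, without multiplicities, determine $\TT$ among all
simple trees?
\end{question}

Some condition on degrees is needed in Theorem~\ref{t:regular}. The
caterpillars with leaf counts $(2,3,4)$ and $(2,4,3)$ are simple and not
isomorphic, yet both have cheapest sequence $(2,3,4,6,7,8,10,11)$.

\begin{question}
For which sets $S\subseteq\{3,4,\ldots\}$ does a cheapest sequence
determine the tree among combinatorial trees whose interior degrees lie
in $S$?
\end{question}

\end{document}
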